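\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmproj}{Theorem \ref{thm:proj}}

\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\grad}{grad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\ep}{\epsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Closed and divergent WP geodesics]{A short construction of closed and divergent Weil-Petersson geodesics in the thin part of the moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
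We give a short proof of two theorems of Modami: there are closed Weil-Petersson (WP) geodesics outside every compact subset of the moduli space, and every point is the origin of uncountably many divergent WP rays with minimal filling ending lamination. The proof uses the $\CAT(0)$ geometry of the WP completion and needs no hierarchies or subsurface coefficients.

Its one technical step, carried out in \S\ref{sec:proj}, bounds the projections of geodesics to the axis of a single partial pseudo-Anosov map. It applies to all surfaces of complexity at least three. In \S\ref{subsec:low} we show that both conclusions fail in lower complexity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be an oriented surface of genus $g$ with $b$ punctures, and let $\xi(S)=3g-3+b$ be its complexity. The Weil-Petersson (WP) metric makes the moduli space $\cM(S)$ a negatively curved orbifold. The metric is not complete and its curvature is not pinched, so the usual shadowing arguments do not directly produce geodesics that stay in the thin part.

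Brock, Masur and Minsky \cite{bmm} attached an \emph{ending lamination} to each WP ray and used it to study recurrent rays. At the opposite extreme are the \emph{divergent} rays, the infinite rays which eventually stay outside each compact subset of $\cM(S)$. The main results of Modami's paper \cite{mod} are the following.

\begin{thm}\label{thm:closed}\textnormal{(Closed geodesics in the thin part)}
Let $\xi(S)\geq 3$. The complement of each compact set $\mathcal{K}\subset\cM(S)$ contains infinitely many closed WP geodesics.
\end{thm}

\begin{thm}\label{thm:div}\textnormal{(Divergent geodesics)}
Let $\xi(S)\geq 3$. Every point of $\cM(S)$ is the origin of uncountably many divergent WP geodesic rays whose ending laminations are minimal and filling.
\end{thm}

The hypothesis $\xi(S)\geq3$ is implicit in \cite{mod}, where a pseudo-Anosov map on the complement of two curves is needed. It cannot be removed (Proposition \ref{prop:low}).

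Modami derives these theorems from a general theory of geodesics with narrow end invariant. That theory includes a refinement of Wolpert's Geodesic Limit Theorem, a stability theorem for hierarchy paths, a Short Curve Theorem, and a construction of laminations with prescribed subsurface coefficients. Here we prove Theorems \ref{thm:closed} and \ref{thm:div} directly. The general theory is neither used nor reproved.

We fix two suitable disjoint curves $\alpha,\beta$ and a map $h$ that is pseudo-Anosov on their complement. It has an axis $A$ in the stratum of the WP completion where $\alpha$ and $\beta$ are pinched. Everything rests on the following property of $A$.

\begin{thmproj}\textnormal{(Bounded projection)}
For each $\ep>0$ there is $L(\ep)$ such that the nearest point projection to $A$ of any geodesic segment missing the $\ep$-neighborhood of $A$ has diameter at most $L(\ep)$.
\end{thmproj}

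We then form a chain of translates $A_i$ of $A$ in which consecutive axes lie in a common closed boundary stratum. Large powers of $h$ force a geodesic that follows the chain to pass close to every $A_i$. Closed strata are convex, so the geodesic stays close to the boundary in between. Periodic chains give Theorem \ref{thm:closed}, and chains with rapidly growing powers give Theorem \ref{thm:div}.
\medskip

\noindent{\bf Earlier work:} The itinerary of our geodesics, alternating between one and two short curves, is Modami's \cite[\S7.1]{mod}. An unpublished construction of divergent rays by Brock, using Dehn twists, is described in \cite[\S8]{mod}. Hamenst\"adt \cite{hamclosed} had earlier found closed Teichm\"uller geodesics in the thin part.

The closest precedents for Theorem \ref{thm:proj} are Modami's contraction estimates near thick parts of strata \cite[\S5]{modasymp} and the bottleneck theorem of Minsky and Modami \cite[Theorem 1.2]{mm}. Bestvina and Fujiwara \cite{bf} proved contraction for rank one axes in proper $\CAT(0)$ spaces and for WP axes of pseudo-Anosov maps; see also \cite{hamdyn}. Our angle count is a discrete form of the Gauss-Bonnet argument on ruled surfaces found in \cite{bf,bmm}. The failure of local compactness at the boundary is handled here by a convexity argument (Lemma \ref{lem:parallel}), without curvature asymptotics or the Geodesic Limit Theorem. Lemma \ref{lem:nest}(1) is a version of Behrstock's inequality \cite{beh}, familiar for contracting geodesics from \cite{bbf}. For ping-pong with projections to Teichm\"uller axes see \cite{aas}. None of these results is assumed below.

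\subsection{Outline of the paper}
Section \ref{sec:back} lists the standard facts we use. Section \ref{sec:proj} proves Theorem \ref{thm:proj}, and Section \ref{sec:chain} builds the chains of axes. In Section \ref{sec:behavior} we deduce Theorems \ref{thm:closed} and \ref{thm:div} and then treat low complexity.

\section{The Weil-Petersson completion and its geometry}\label{sec:back}

A \emph{curve} is an isotopy class of essential, nonperipheral simple closed curves on $S$. Geometric intersection number is denoted by $\iota$. Let $(X,d)$ be the WP completion of the Teichm\"uller space $\Teich(S)$, and put $\partial X=X\setminus\Teich(S)$. We write $\cN_\ep(C)$ for the closed $\ep$-neighborhood of a set $C\subset X$.
\medskip

\noindent{\bf Strata:} The space $X$ is the disjoint union of strata $\cS(\sigma)$, one for each multicurve $\sigma$, consisting of the surfaces pinched exactly along $\sigma$. In particular $\cS(\emptyset)=\Teich(S)$. The closure $X_\sigma$ of $\cS(\sigma)$ is the set where the lengths $\ell_\gamma$, $\gamma\in\sigma$, vanish. Thus $X_\gamma$ meets $X_\delta$ whenever $\iota(\gamma,\delta)=0$. For these facts and the next three see \cite{masur,dw,wolcomp}.
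\begin{enumerate}
\item[(W1)] $X$ is a complete $\CAT(0)$ space on which the mapping class group $\Mod(S)$ acts by isometries. Each $X_\sigma$ is convex. A geodesic segment with one end point in $\Teich(S)$ has its interior in $\Teich(S)$.
\item[(W2)] If exactly one component $Y$ of $S\setminus\sigma$ is not a pair of pants, then $\cS(\sigma)$ is naturally isometric to $\Teich(Y)$ with its WP metric. This is a Riemannian manifold of negative sectional curvature. Every pseudo-Anosov map of $Y$ translates along a bi-infinite geodesic in $\Teich(Y)$, its \emph{axis}.
\item[(W3)] For a pants decomposition $P$, the union of the strata $\cS(\sigma)$ with $\sigma\subseteq P$ is open in $X$. The Fenchel-Nielsen coordinates $(\ell_\gamma,\theta_\gamma)_{\gamma\in P}$ map it homeomorphically onto a product of copies of $[0,\infty)\times\R$, in each of which the line $\ell=0$ is collapsed to a point with neighborhood basis $\{\ell<\ep\}$. The Dehn twist about $\gamma\in P$ adds $2\pi$ to $\theta_\gamma$.
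\end{enumerate}
The function $d(\cdot,\partial X)$ descends to a positive continuous function on $\cM(S)$. So it is bounded away from zero on compact subsets of $\cM(S)$.
\medskip

\noindent{\bf $\CAT(0)$ geometry:} We use the following from \cite[Chapters I.1, II.1 and II.2]{bh}. Angles are Alexandrov angles.
\begin{enumerate}
\item[(C1)] The distance between two constant speed geodesics is a convex function of the parameter. The distance to a closed convex set is convex along geodesics.
\item[(C2)] The nearest point projection $\Pi$ to a closed convex set $C$ is well defined, $1$-Lipschitz, and constant on each segment $[z,\Pi z]$. For $z\notin C$, the angle at $\Pi z$ between $z$ and any other point of $C$ is at least $\pi/2$.
\item[(C3)] Angles at a point satisfy the triangle inequality. The angles of a triangle are at most those of its Euclidean comparison triangle.
\item[(C4)] The angles of a quadrilateral sum to at most $2\pi$. If the sum is $2\pi$, its convex hull is isometric to a convex Euclidean quadrilateral \cite[Theorem II.2.11]{bh}.
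\end{enumerate}

\noindent{\bf Laminations:} Let $\ML(S)$ be the space of compactly supported measured laminations; see \cite{flp} and \cite[\S2]{bmm}. Length and intersection number extend continuously to $\ML(S)$, and for $x\in\Teich(S)$ the set $\{\lambda:\ell_\lambda(x)=1\}$ is compact.

Two curves $\gamma,\delta$ \emph{fill} if every curve has positive intersection number with at least one of them. In that case $\iota(\lambda,\gamma)+\iota(\lambda,\delta)>0$ for every nonzero $\lambda\in\ML(S)$. If $\iota(\lambda,\gamma)>0$ for every curve $\gamma$, then the support of $\lambda$ is minimal and filling. Two distinct minimal filling laminations cross each other.

The Collar Lemma \cite[\S4.1]{buser} gives a positive function $\omega$, with $\omega(\ell)\to\infty$ as $\ell\to0$, such that
\begin{equation}\label{eq:collar}
\ell_\lambda(y)\geq\omega(\ell_\gamma(y))\,\iota(\lambda,\gamma)
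\end{equation}
for all $y\in\Teich(S)$, $\lambda\in\ML(S)$ and curves $\gamma$.
\medskip

\noindent{\bf Ending laminations:} A \emph{Bers curve} of a WP ray $r$ is a member of a pants decomposition whose curves all have length at most the Bers constant of $S$ at some point of $r$. An \emph{ending measure} of $r$ is a nonzero measured lamination that is a projective limit of distinct Bers curves. A \emph{pinching curve} is a curve whose length tends to $0$ along $r$. The \emph{ending lamination} of $r$ is the union of the pinching curves and the supports of the ending measures. We need only the basic facts that accompany this definition in \cite[\S2]{bmm}.
\begin{enumerate}
\item[(W4)] The ending lamination is a geodesic lamination. The length of each pinching curve and of each ending measure decreases along $r$.
\end{enumerate}

\section{Projection to a partial pseudo-Anosov axis}\label{sec:proj}

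From now until \S\ref{subsec:low} we assume that $\xi(S)\geq3$. Choose distinct disjoint curves $\alpha,\beta$ as follows.
\begin{itemize}
\item If $g\geq2$, their union does not separate $S$.
\item If $g=1$, so that $b\geq 3$, they are nonseparating and together bound a once-punctured annulus.
\item If $g=0$, so that $b\geq 6$, each bounds a twice-punctured disk.
\end{itemize}
Put $\sigma=\{\alpha,\beta\}$. In each case $\alpha$ and $\beta$ lie in the same $\Mod(S)$-orbit, and for every $\eta\subseteq\sigma$ exactly one component of $S\setminus\eta$ is not a pair of pants. By (W2), the four strata $\cS(\eta)$ are negatively curved manifolds.

Let $h\in\Mod(S)$ be supported on the component of $S\setminus\sigma$ that is not a pair of pants, and pseudo-Anosov there. It fixes $\alpha$ and $\beta$. By (W2) it has a unit speed axis $A:\R\to\cS(\sigma)$, with $hA(t)=A(t+\tau)$ for some $\tau>0$. We also write $A$ for the image. Let $\Pi:X\to A$ be the nearest point projection, and define $p,\rho:X\to\R$ by
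$$\Pi z=A(p(z)),\qquad \rho(z)=d(z,A).$$
Then $p$ is $1$-Lipschitz and $p(hz)=p(z)+\tau$. The group $G$ generated by $h$ and the Dehn twists about $\alpha$ and $\beta$ preserves $A$, since these twists fix $\cS(\sigma)$ pointwise.

\begin{lem}\label{lem:nbhd}
There is $\ep_0\in(0,1]$ such that $\cN_{\ep_0}(A)$ meets only the strata $\cS(\eta)$ with $\eta\subseteq\sigma$, and is covered by the $G$-translates of a compact set.
\end{lem}

\begin{proof}
Extend $\sigma$ to a pants decomposition $P$. By (W3), the compact arc $A([0,\tau])$ has a closed $\ep_0$-neighborhood on which $\ell_\alpha,\ell_\beta\leq 1$ and the coordinates $(\ell_\gamma,\theta_\gamma)$, $\gamma\in P\setminus\sigma$, stay in a compact subset of $(0,\infty)\times\R$. Every point of $\cN_{\ep_0}(A)$ is carried into this neighborhood by a power of $h$. This gives the first claim. Twisting about $\alpha$ and $\beta$ then puts $\theta_\alpha$ and $\theta_\beta$ in $[0,2\pi]$, which gives the second.
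\end{proof}

\begin{lem}\label{lem:parallel}\textnormal{(No long parallels)}
For each $\ep\in(0,\ep_0]$ there is $T>0$ such that every geodesic segment of length at least $T$ with end points in $\cN_\ep(A)$ meets $\cN_{\ep/2}(A)$.
\end{lem}

\begin{proof}
Suppose not. Since $\rho$ is convex, there are unit speed geodesics $c_k:[-k,k]\to X$ with $\ep/2\leq\rho\circ c_k\leq\ep$. By Lemma \ref{lem:nbhd}, after applying elements of $G$ and passing to a subsequence, $c_k(0)$ converges to a point $y\in\cS(\eta)$ with $\eta\subseteq\sigma$.

A convex function $u:[-k,k]\to[0,\ep]$ satisfies $|u(t)-u(0)|\leq\ep/k$ for $t\in[0,1]$. This applies to $\rho(c_k(t))$. It also applies to $d(c_k(t),X_\eta)$, because $A\subset X_\eta$. Hence
\begin{equation}\label{eq:limits}
\rho(c_k(t))\to\rho(y)\quad\text{and}\quad d(c_k(t),X_\eta)\to0\qquad\text{for all } t\in[0,1].
\end{equation}
The manifold $\cS(\eta)$ is open in $X_\eta$, so for some $s\in(0,1]$ the closed $2s$-ball about $y$ in $X_\eta$ is compact. By the second limit in \eqref{eq:limits}, a subsequence of $c_k(s)$ converges to a point $y'\in X_\eta$ with $d(y,y')=s$. Along this subsequence the segments $c_k|_{[0,s]}$ converge to $[y,y']$, by (C1). By the first limit in \eqref{eq:limits}, $\rho$ is a positive constant on $[y,y']$.

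It follows that $y$ is the point of $[y,y']$ nearest to $\Pi y$, and $y'$ is the point nearest to $\Pi y'$. In particular $\Pi y\neq\Pi y'$. By (C2), all four angles of the quadrilateral $y,y',\Pi y',\Pi y$ are at least $\pi/2$. By (C4) it spans a Euclidean rectangle. This rectangle lies in the convex set $X_\eta$, so near $y$ it lies in $\cS(\eta)$. That contradicts the negative curvature of $\cS(\eta)$.
\end{proof}

\begin{thm}\label{thm:proj}\textnormal{(Bounded projection)}
For each $\ep>0$ there is $L(\ep)$ such that $|p(z)-p(z')|\leq L(\ep)$ whenever the segment $[z,z']\subset X$ misses $\cN_\ep(A)$.
\end{thm}

\begin{proof}
We may assume that $\ep\leq\ep_0$. Take $T$ from Lemma \ref{lem:parallel} and define $\kappa\in(0,\pi/2)$ by $\sin\kappa=\ep/(2T+4\ep)$. Suppose that $|p(z)-p(z')|\geq mT$ for an integer $m\geq1$. We will show that $m\leq\pi/(2\kappa)$, which proves the theorem.

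Choose points $z_0,\dots,z_m$, in order along $[z,z']$, with $|p(z_{j+1})-p(z_j)|=T$. Let $y_j$ be the point of $[\Pi z_j,z_j]$ at distance $\ep$ from $A$. It is an interior point of this segment. Since $T\leq d(y_j,y_{j+1})\leq T+2\ep$, Lemma \ref{lem:parallel} gives a point $w\in[y_j,y_{j+1}]\cap\cN_{\ep/2}(A)$.

The midpoint $q$ of $[\Pi z_j,y_j]$ is the projection of $y_j$ to the convex set $\cN_{\ep/2}(A)$. So by (C2) and (C3), $d(y_j,w)^2\geq d(y_j,q)^2+d(q,w)^2$. The comparison angle $\vartheta$ at $y_j$ of the triangle $y_j,q,w$ therefore satisfies
$$\cos\vartheta=\frac{d(y_j,q)^2+d(y_j,w)^2-d(q,w)^2}{2\,d(y_j,q)\,d(y_j,w)}\geq\frac{d(y_j,q)}{d(y_j,w)}\geq\sin\kappa.$$
Thus $\angle_{y_j}(q,y_{j+1})\leq\pi/2-\kappa$. Since $\angle_{y_j}(q,z_j)=\pi$, we get
$$\angle_{y_j}(z_j,y_{j+1})\geq\pi/2+\kappa.$$
By symmetry $\angle_{y_{j+1}}(z_{j+1},y_j)\geq\pi/2+\kappa$ as well. Now (C4), applied to the quadrilateral $y_j,y_{j+1},z_{j+1},z_j$, gives
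$$\angle_{z_j}(y_j,z_{j+1})+\angle_{z_{j+1}}(y_{j+1},z_j)\leq\pi-2\kappa.$$
Add these inequalities for $j=0,\dots,m-1$. At each of $z_1,\dots,z_{m-1}$ the two angles that occur sum to at least $\pi$, because $[z,z']$ is a geodesic. So $(m-1)\pi\leq m(\pi-2\kappa)$, that is, $m\leq\pi/(2\kappa)$.
\end{proof}

Put $L_0=L(\ep_0)$.

\begin{cor}\label{cor:strata}
For every curve $\gamma\notin\{\alpha,\beta\}$, the set $p(X_\gamma)$ has diameter at most $L_0$.
\end{cor}

\begin{proof}
The set $X_\gamma$ is convex, and it misses $\cN_{\ep_0}(A)$ by Lemma \ref{lem:nbhd}.
\end{proof}

\section{Chains of axes}\label{sec:chain}

Fix $f\in\Mod(S)$ with $f\alpha=\beta$ and $f\beta\neq\alpha$. (If a first choice of $f$ exchanges the two curves, follow it by the Dehn twist about a curve that crosses $\alpha$ and misses $\beta$.) Neither $f^{-1}\alpha$ nor $f\beta$ belongs to $\{\alpha,\beta\}$. So by Corollary \ref{cor:strata} there is $B$ with $|p|\leq B$ on $X_{f^{-1}\alpha}\cup X_{f\beta}$. Put
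$$D=B+L_0+1,$$
and fix an integer $N$ with $N\tau>3D$.

Let $(n_i)_{i\in\Z}$ be any sequence of integers with $n_i\geq N$. Define $\psi_i\in\Mod(S)$ for $i\in\Z$ by $\psi_0=\mathrm{id}$ and $\psi_{i+1}=\psi_ih^{n_i}f$, and set
$$\alpha_i=\psi_i\alpha,\qquad A_i=\psi_iA,\qquad a_i=\psi_iA(0),\qquad p_i=p\circ\psi_i^{-1}.$$
Since $h$ fixes $\alpha$ and $\beta$, we have $\alpha_{i-1}=\psi_if^{-1}\alpha$, $\alpha_{i+1}=\psi_i\beta$ and $\alpha_{i+2}=\psi_ih^{n_i}f\beta$. Therefore
\begin{gather}
A_i\subset X_{\alpha_i}\cap X_{\alpha_{i+1}},\label{eq:chain}\\
|p_i|\leq B\ \text{ on } X_{\alpha_{i-1}},\qquad |p_i-n_i\tau|\leq B\ \text{ on }X_{\alpha_{i+2}}.\label{eq:ends}
\end{gather}
The sets
$$H_i=\{z\in X:|p_i(z)|\leq D\}$$
behave like an increasing sequence of half-spaces, in the following sense.

\begin{lem}\label{lem:nest}\textnormal{(Nesting)}
For every $i\in\Z$ the following hold.
\begin{enumerate}
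\item If $z\notin H_{i+1}$, then $|p_i(z)-n_i\tau|\leq D$.
\item If $|p_i(z)|\leq2D$, then $z\in H_{i+1}$. In particular $\cN_D(H_i)\subseteq H_{i+1}$.
\item $X_{\alpha_k}\subseteq H_i$ for $k\leq i-1$, and $X_{\alpha_k}\cap H_i=\emptyset$ for $k\geq i+2$.
\item $\bigcup_jH_j=X$ and $\bigcap_jH_j=\emptyset$.
\item If $\gamma$ is a curve and $X_\gamma$ meets $H_i$, then $X_\gamma\subseteq H_{i+2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $z'$ be the point of $A_{i+1}$ nearest to $z$, so that $p_{i+1}$ is constant on $[z,z']$. Suppose this segment met $\cN_{\ep_0}(A_i)$. Then it would come within distance $1$ of $X_{\alpha_i}$, where $|p_{i+1}|\leq B$, and we would have $|p_{i+1}(z)|\leq B+1\leq D$. So it misses $\cN_{\ep_0}(A_i)$, and Theorem \ref{thm:proj} gives $|p_i(z)-p_i(z')|\leq L_0$. As $z'\in X_{\alpha_{i+2}}$, the claim follows from \eqref{eq:ends}.

(2) This follows from (1), since $n_i\tau>3D$ and $p_i$ is $1$-Lipschitz.

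(3) By \eqref{eq:ends}, $X_{\alpha_k}$ lies in $H_{k+1}$ and misses $H_{k-2}$. By (2) the sets $H_j$ increase with $j$.

(4) By (3), $H_0$ is neither empty nor all of $X$. By (2), $\cN_{jD}(H_0)\subseteq H_j$ and $\cN_{jD}(H_{-j})\subseteq H_0$ for all $j\geq1$. Let $j\to\infty$.

(5) If $\gamma\in\{\alpha_i,\alpha_{i+1}\}$, use (3). Otherwise $|p_i|\leq D+L_0\leq 2D$ on $X_\gamma$ by Corollary \ref{cor:strata}, and we use (2).
\end{proof}

\begin{lem}\label{lem:fill}
Each curve $\gamma$ fills with $\alpha_k$ for all sufficiently large $k$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:nest}(4) and (5), $X_\gamma\subseteq H_i$ for some $i$. Suppose that a curve $\delta$ has $\iota(\delta,\gamma)=\iota(\delta,\alpha_k)=0$. Then $X_\delta$ meets $X_\gamma$, so $X_\delta\subseteq H_{i+2}$. It also meets $X_{\alpha_k}$, so $k<i+4$ by Lemma \ref{lem:nest}(3).
\end{proof}

\begin{lem}\label{lem:cross}\textnormal{(Crossing)}
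Let $z\in H_i$ and $z'\notin H_{i+1}$. Then $[z,z']$ meets $\cN_\ep(A_i)$ whenever $n_i\tau>2D+L(\ep)$. Moreover, $[z,z']$ passes within distance $2D$ of $a_i$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:nest}(1), $p_i(z')-p_i(z)\geq n_i\tau-2D$. So Theorem \ref{thm:proj} gives the first claim. This claim always applies with $\ep=\ep_0$, because $n_i\tau>3D$. Let $w$ be the first point of $[z,z']$ in $\cN_{\ep_0}(A_i)$. By Theorem \ref{thm:proj} and continuity, $|p_i(w)|\leq D+L_0$. Hence $d(w,a_i)\leq D+L_0+1\leq2D$.
\end{proof}

\section{Geodesics in the moduli space}\label{sec:behavior}

\subsection{Rays that follow a chain}

Fix a sequence $(n_i)$ as in \S\ref{sec:chain} and a point $x\in\Teich(S)$. By Lemma \ref{lem:nest}(4) there is $i_0\geq 0$ with $x\in H_{i_0}$. The axis $A_k\subset X_{\alpha_{k+1}}$ misses $H_{k-1}$, so Lemma \ref{lem:nest}(2) gives
\begin{equation}\label{eq:far}
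d(x,A_k)\to\infty\quad\text{as } k\to\infty.
\end{equation}

\begin{lem}\label{lem:ray}\textnormal{(Infinite ray)}
There is a unit speed geodesic ray $r:[0,\infty)\to\Teich(S)$ with $r(0)=x$ that is not contained in any $H_j$.
\end{lem}

\begin{proof}
Let $c_k:[0,s_k]\to X$ be the unit speed geodesic from $x$ to $a_k$. By \eqref{eq:far}, $s_k\to\infty$. Fix $i\geq i_0$. For all large $k$ we have $s_k\geq s_i$ and $a_k\notin H_{i+1}$. By Lemma \ref{lem:cross}, $c_k$ then passes within $2D$ of $a_i$, necessarily at a time within $2D$ of $s_i$. So $d(c_k(s_i),a_i)\leq4D$, and (C1) gives
$$d(c_k(t),c_i(t))\leq 4Dt/s_i\qquad\text{for } t\in[0,s_i].$$
Since $s_i\to\infty$, the sequence $c_k(t)$ is Cauchy for each $t$. The limit is a geodesic ray $r$, which lies in $\Teich(S)$ by (W1). We have $d(r(s_i),a_i)\leq4D$ and $a_i\notin H_{i-1}$. So $r(s_i)\notin H_{i-5}$ for all $i\geq i_0$, by Lemma \ref{lem:nest}(2).
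\end{proof}

\subsection{Divergent rays}

To make the ending lamination fill, we decide how short $\alpha_i$ is to become only after $\alpha_i$ has been determined.

\begin{proof}[Proof of Theorem \ref{thm:div}]
Fix $x\in\Teich(S)$ and enumerate the curves on $S$ as $\gamma_0,\gamma_1,\dots$.
\medskip

\noindent{\bf Choice of the powers:} Put $n_i=N$ for $i<0$. Let $i\geq0$ and suppose that $n_j$ has been chosen for all $j<i$. This determines $\psi_i$, and with it $\alpha_i$, $A_i$ and $p_i$. By compactness there is $m_i>0$ such that
\begin{equation}\label{eq:mi}
\iota(\lambda,\gamma_j)+\iota(\lambda,\alpha_i)\geq m_i
\end{equation}
for all $\lambda\in\ML(S)$ with $\ell_\lambda(x)=1$ and all $j\leq i$ for which $\gamma_j$ and $\alpha_i$ fill.

The function $\ell_\alpha$ is $h$-invariant, continuous near $A$, and zero on $A$. Since $h$ acts cocompactly on $A$, the supremum of $\ell_\alpha$ on $\cN_\ep(A)$ tends to $0$ with $\ep$. So we can choose $\ep_i\in(0,2^{-i})$ such that
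\begin{equation}\label{eq:epi}
\omega(\ell_{\alpha_i}(y))>1/m_i\qquad\text{for all } y\in\Teich(S)\cap\cN_{\ep_i}(A_i).
\end{equation}
Fix an integer $k_i\geq N$ with $k_i\tau>2D+L(\ep_i)$, and let $n_i$ be either $k_i$ or $k_i+N$. With two options at each step, we obtain uncountably many sequences $(n_i)$. Take any of them, and let $r$ be the ray given by Lemma \ref{lem:ray}.
\medskip

\noindent{\bf The ray diverges:} For each $i\geq i_0$, the ray starts in $H_i$ and leaves $H_{i+1}$. By Lemma \ref{lem:cross} there is a time $t_i$ with $r(t_i)\in\cN_{\ep_i}(A_i)$, and $t_i\to\infty$ by \eqref{eq:far}. For large $t$, let $i=i(t)$ be the largest index with $t_i\leq t$. Then $t\in[t_i,t_{i+1}]$, and $i(t)\to\infty$ as $t\to\infty$. By \eqref{eq:chain}, both $A_i$ and $A_{i+1}$ lie in the convex set $X_{\alpha_{i+1}}$. So (C1) gives
\begin{equation}\label{eq:thin}
d\big(r(t),X_{\alpha_{i(t)+1}}\big)\leq2^{-i(t)}.
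\end{equation}
Thus $d(r(t),\partial X)\to0$, and the image of $r$ in $\cM(S)$ is divergent.
\medskip

\noindent{\bf The ending lamination:} Let $\lambda$ be an ending measure or a pinching curve of $r$, scaled so that $\ell_\lambda(x)=1$. By (W4), $\ell_\lambda(r(t_i))\leq1$. Then \eqref{eq:collar} and \eqref{eq:epi} give $\iota(\lambda,\alpha_i)<m_i$ for all $i\geq i_0$. Given $j$, use Lemma \ref{lem:fill} to pick $i\geq\max\{i_0,j\}$ such that $\gamma_j$ and $\alpha_i$ fill. Then \eqref{eq:mi} forces $\iota(\lambda,\gamma_j)>0$.

So $\lambda$ crosses every curve. This shows that $r$ has no pinching curve, and that every ending measure has minimal filling support.

Ending measures exist. Indeed $\ell_{\alpha_i}(r(t_i))\to0$, so by \eqref{eq:collar}, for large $i$ the curve $\alpha_i$ belongs to every Bers pants decomposition of $r(t_i)$. Infinitely many of these curves are distinct, by Lemma \ref{lem:nest}(3), and they have a projective accumulation point. By (W4) the supports of two ending measures do not cross, so they coincide. Hence the ending lamination of $r$ is minimal and filling.
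\medskip

\noindent{\bf The rays are distinct:} Fix $i\geq0$. By Lemma \ref{lem:nest}(1) and (3), $|p_i-n_i\tau|\leq D$ on $X_{\alpha_k}$ for all $k\geq i+3$. So \eqref{eq:thin} gives
$$\limsup_{t\to\infty}|p_i(r(t))-n_i\tau|\leq D.$$
Suppose that two of our sequences first differ at the index $i$. They have the same function $p_i$, and their values of $n_i\tau$ differ by $N\tau>2D$. So their rays are different. Since $\Mod(S)$ acts properly discontinuously on $\Teich(S)$, rays from $x$ with the same projection to $\cM(S)$ differ by an element of the finite stabilizer of $x$. We therefore obtain uncountably many rays in $\cM(S)$.
\end{proof}

\subsection{Closed geodesics}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Choose $\ep>0$ such that $d(\cdot,\partial X)>\ep$ on $\mathcal{K}$. Take an integer $n\geq N$ with $n\tau>2D+L(\ep)$, and let
$$\varphi=h^nf.$$
For the constant sequence $n_i=n$ we have $\psi_i=\varphi^i$, so $A_i=\varphi^iA$ and $H_i=\varphi^iH_0$.

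Suppose that $\varphi^k\gamma=\gamma$ for a curve $\gamma$ and some $k\geq1$. By Lemma \ref{lem:nest}(4) and (5), $X_\gamma\subseteq H_i$ for some $i$. Then $X_\gamma\subseteq H_{i-jk}$ for all $j$, which contradicts $\bigcap_jH_j=\emptyset$. So $\varphi$ has no periodic curve. By the Nielsen-Thurston classification \cite{flp} it is pseudo-Anosov, and by (W2) it has an axis in $\Teich(S)$.

The axis is $\varphi$-invariant, so by Lemma \ref{lem:nest}(4) it contains a point of $H_0$ and a point outside $H_1$. By Lemma \ref{lem:cross} it contains a point $y\in\cN_\ep(A_0)$. Then $\varphi y\in\cN_\ep(A_1)$. Both $A_0$ and $A_1$ lie in the convex set $X_\beta$, so
$$[y,\varphi y]\subset\cN_\ep(X_\beta).$$
This segment projects onto a closed geodesic in $\cM(S)$ that misses $\mathcal{K}$. Adding this geodesic to $\mathcal{K}$ and repeating, we obtain infinitely many.
\end{proof}

\subsection{Low complexity}\label{subsec:low}

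The proofs of the two theorems are now complete. We close by showing that they cover every surface for which the conclusions hold.

\begin{prop}\label{prop:low}
Let $\xi(S)\in\{1,2\}$. Then some compact subset of $\cM(S)$ meets every closed WP geodesic, and every divergent WP ray has a pinching curve.
\end{prop}

For this proposition only, we use some further results of Wolpert. Length-functions are strictly convex along geodesics in $\Teich(S)$, and $d(y,\cS(\eta))^2\leq2\pi\sum_{\gamma\in\eta}\ell_\gamma(y)$ for each multicurve $\eta$ and $y\in\Teich(S)$ \cite{wolbeh}. Next, for a curve $\gamma$ put $u=\ell_\gamma^{1/2}$ and $V=\grad u$. Let $J$ be the complex structure, which is parallel. Then, uniformly on the region $u\leq1$,
\begin{equation}\label{eq:conn}
\|V\|=O(1),\qquad\nabla_UV=3u^{-1}\langle JV,U\rangle JV+O(u^3\|U\|);
\end{equation}
see \cite[\S3]{wolconn}.

\begin{proof}
Call a geodesic \emph{$\ep$-thin} if at each of its points some curve has length at most $\ep$. We claim that for every $\delta\in(0,1)$ there is $\ep>0$ such that, along each $\ep$-thin unit speed geodesic $c:[0,2]\to\Teich(S)$, a single curve has length at most $\delta$ throughout.

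Since $\|V\|=O(1)$, there is $s\in(0,1)$ such that, for all small $\ep$, a curve of length at most $\ep$ somewhere on $c([0,s])$ has length at most $1$ at $c(0)$. Such curves are disjoint by the Collar Lemma, so there are at most two of them. By convexity one of them, $\gamma$, has length at most $\ep$ on an interval $I$ of length $s/2$.

For this curve put $v=u'=\langle V,\dot c\rangle$, $w=\langle JV,\dot c\rangle$ and $E=u^2+v^2+w^2$. As long as $u\leq1$, \eqref{eq:conn} gives $v'=3w^2/u+O(u^3)$ and $w'=-3vw/u+O(u^3)$. Hence
$$(u^2)''=2v^2+6w^2+O(u^4),\qquad E'=O(E).$$
Since $0\leq u^2\leq\ep$ on $I$, at some point of $I$ we have $(u^2)''=O(\ep)$, and therefore $E=O(\ep)$. For small $\ep$, Gr\"onwall's inequality then gives $\ell_\gamma\leq E=O(\ep)$ on all of $[0,2]$. This proves the claim.

Now let $\delta<1/(16\pi)$. If two distinct curves have length at most $\delta$ at a point, they form a pants decomposition $P$, and the point lies within $\sqrt{4\pi\delta}<1/2$ of the single point $\cS(P)$. So two distinct curves cannot both have length at most $\delta$ along a segment of length $1$. Applying the claim to the intervals $[k,k+2]$, we see that along any $\ep$-thin ray or line exactly one curve has length at most $\delta$ throughout.

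A strictly convex function on $\R$ is unbounded, so no line is $\ep$-thin. Hence every closed geodesic meets the set where all curves have length at least $\ep$, which is compact in $\cM(S)$ by Mumford's criterion \cite{mumford}. A divergent ray has an $\ep$-thin tail for every $\ep$. So for every small $\delta$ some curve eventually has length at most $\delta$ along it. By uniqueness this curve does not depend on $\delta$, and it is a pinching curve.
\end{proof}

\end{document}
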